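\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Kst}{K^{\mathrm{st}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKst}{\mathbf{K}^{\mathrm{st}}}
\newcommand{\Rdef}{R^{\mathrm{def}}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gr}{\mathrm{gr}}
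\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\smk}{\wedge_{K(\C)}}

\begin{document}

\title[Stable representation theory of amenable groups]{A Riemann--Hilbert theorem in the stable representation theory of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformation $K$--theory, which is built from the finite dimensional unitary representations of a discrete group, is known to imitate the Quillen--Lichtenbaum behavior of algebraic $K$--theory. We show that for amenable groups it is algebraic $K$--theory. If $M$ is a closed flat manifold and $\cP(M)$ is its ring of trigonometric polynomials, then $\K(\pi_1M)\simeq K(\cP(M))\smk\ku$, so the two theories agree in degree zero and, with finite coefficients, in every degree. The same holds for every finitely generated amenable group, with $\Spec\cP(M)$ replaced by a tower of torus quotients.

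As an application, we construct a spectral sequence converging to the integral homotopy groups of the stable moduli space of flat connections on a flat manifold. Its $E_2$ term is that of the Bloch--Ogus spectral sequence for the cohomology of the manifold. The proofs use configuration spaces, the Farrell--Jones conjecture for virtually abelian groups, and the norm residue theorem.
\end{abstract}

\maketitle

\section{Introduction}

Carlsson's deformation $K$--theory spectrum $\K(\Gamma)$ \cite{Carlsson} is the group completion of the space of finite dimensional unitary representations of a finitely generated group $\Gamma$. Families of representations give families of flat bundles, and hence a topological Atiyah--Segal map $\alpha\colon\K_*(\Gamma)\to K^{-*}(B\Gamma)$ \cite{Ramras-TAS}. For products of aspherical surfaces, Ramras showed that the two sides agree above the rational cohomological dimension minus two \cite{Ramras-surface,Ramras-moduli}. For groups containing $\Z^k$ with finite index, he proved that $\K_*(\Gamma)$ is Bott periodic for $*>k-2$ \cite{Ramras-cryst}. He observed that this is the behavior which the Quillen--Lichtenbaum conjecture predicts for the algebraic $K$--theory of a variety, and suggested that the stable moduli space $\Hom(\Gamma,U)/U$ should play the part of motivic cohomology. In this article we show that the resemblance comes from an equivalence of spectra.

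Let $M$ be a closed, connected, flat Riemannian manifold. The finite linear combinations of complex eigenfunctions of the Laplacian form a ring $\cP(M)$, the ring of \emph{trigonometric polynomials} on $M$. Its spectrum is a smooth affine variety of complex dimension $\dim M$, homotopy equivalent to $M$.

\begin{theorem}[Sections \ref{comparison} and \ref{QL}]\label{main-flat}
Let $\Gamma=\pi_1M$. There is an equivalence of $E_\infty$ ring spectra
$$K(\cP(M))\smk\ku\simeq\K(\Gamma).$$
The resulting map $K(\cP(M))\to\K(\Gamma)$ induces isomorphisms
$$K_0(\cP(M))\cong\K_0(\Gamma)\quad\text{and}\quad K_*(\cP(M);\Z/n)\cong\K_*(\Gamma;\Z/n)$$
for all $*$ and all $n\geq1$. Its composite with $\alpha$ is the map from algebraic to topological $K$--theory induced by $\cP(M)\subset C(M)$.
\end{theorem}

With finite coefficients, then, $\alpha$ is the Quillen--Lichtenbaum map of a variety, even in the low degrees where it is not an isomorphism. Ramras's bound $k-2$ is the Quillen--Lichtenbaum bound for this variety (Corollary~\ref{QL-cor}). In degree zero, the theorem says that whether two flat unitary bundles can be stably deformed into one another is a question about stable isomorphism of algebraic vector bundles.

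The equivalence is explicit. A flat bundle is sent to the $\cP(M)$--module of finite sums of eigensections of its Laplacian. This is the algebraic structure given by the Riemann--Hilbert correspondence \cite{Deligne}. It varies continuously in families, and so defines a map $\RH$ to the semi-topological $K$--theory $\Kst$ of Friedlander and Walker. In this form the theorem extends to a much larger class of groups.

\begin{theorem}[Section \ref{amenable}]\label{main}
Let $\Gamma$ be a finitely generated group with no non-abelian free subgroup; for example, any finitely generated amenable group. There is an explicit tower $X_\Gamma$ of stacks, each the quotient of an algebraic torus by a finite group, and there are equivalences of $E_\infty$ ring spectra
$$\K(\Gamma)\xrightarrow{\ \RH\ }\Kst(X_\Gamma)\longleftarrow K(X_\Gamma)\smk\ku.$$
In particular, $\K_0(\Gamma)\cong K_0(X_\Gamma)$ and $\K_*(\Gamma;\Z/n)\cong K_*(X_\Gamma;\Z/n)$ for all $*$ and $n$.
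\end{theorem}

Here the $K$--theory of a tower is the colimit of the $K$--theory of its terms. The theorem covers the Heisenberg group, for which Lawson found deformation $K$--theory to be far larger than topological $K$--theory \cite{Lawson-Bott}. In that case $X_\Gamma$ is a gerbe, and the excess is the $K$--theory of its twisted sectors (Section~\ref{examples}). The statement does not extend to free groups (Remark~\ref{free}).

Our last result concerns Lawson's deformation representation ring $\Rdef(\Gamma)$. In good cases, including all iterated flat torus bundles, its zeroth space is $\Z\times\Hom(\Gamma,U)/U$ \cite[\S10]{Ramras-cryst}. The computations in \cite{Ramras-moduli,Ramras-cryst} show that $\pi_*\Rdef(\Gamma)$ and $H^*(\Gamma;\Z)$ agree rationally in several families, but not integrally. Theorem~\ref{main-flat} leads to an integral relationship.

\begin{theorem}[Section \ref{moduli}]\label{main-ss}
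Let $\Gamma=\pi_1M$ and $X=\Spec\cP(M)$, and let $\cH^q$ be the Zariski sheaf on $X$ associated to $U\mapsto H^q(U(\C);\Z)$. There is a spectral sequence, concentrated in the range $0\leq p\leq q\leq\dim M$,
$$E_2^{p,q}=H^p(X;\cH^q)\Longrightarrow\pi_{q-p}\Rdef(\Gamma).$$
\end{theorem}

The Bloch--Ogus spectral sequence \cite{BO} has the same $E_2$ term and converges to $H^{p+q}(\Gamma;\Z)$. Thus the cohomology of $\Gamma$ and the homotopy of the stable moduli space are assembled from the same groups, placed in degree $q+p$ in one case and $q-p$ in the other. The groups with $p>0$ are torsion, which explains the rational agreement.

To prove Theorem~\ref{main}, we identify $\RH$ with an assembly map. Fourier analysis turns a representation of a virtually abelian group $\Gamma$ into a labelled configuration in Euclidean space, equivariant for a \emph{dual} virtually abelian group $G$. The functor $\RH$ forgets the positions of the points, and this is the Farrell--Jones assembly map for $G$.

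Several ingredients have a history. The configuration model for connective $K$--homology is due to Segal \cite{Segal} (see Schwede \cite{Schwede} for finite group actions), and our proof of excision uses open covers familiar from factorization homology \cite{AF}. The required case of the Farrell--Jones conjecture is due to Quinn \cite{Quinn} and Bartels--Farrell--L\"uck \cite{BFL}; in degree zero it goes back to Moody \cite{Moody}. The closest work on the algebraic side is that of Bai, Carmeli, Juran and Riedel \cite{BCJR}, who extend a theorem of Merkurjev and Panin \cite{MP} by expressing the $K$--theory of a torus over a field as the equivariant homology of a dual topological torus. Carlsson's program \cite{Carlsson} seeks to compare completed representation theory of Galois groups with the $K$--theory of fields, and Bieberbach groups enter it in Carlsson--Joshua \cite{CJ}. Our comparison concerns discrete groups and involves no completion at an augmentation ideal. For crystallographic groups, rational detection of $K$--homology by flat families was proven by Ramras, Willett and Yu \cite{RWY}. Recent Atiyah--Segal theorems of Willett \cite{Willett} and Bunke \cite{Bunke} treat approximate representations, while we work with exact ones.

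\vspace{.1in}
\noindent{\bf Organization:} Section~\ref{background} reviews the $K$--theory we need. Section~\ref{crystal} constructs the stack $X_\Gamma$ and the dual group, and Section~\ref{RH} constructs the map $\RH$. We study configuration spaces in Section~\ref{config}. The comparison theorem is proven for virtually abelian groups in Section~\ref{comparison} and in general in Section~\ref{amenable}. Sections~\ref{QL} and~\ref{moduli} contain the applications to periodicity and to the stable moduli space, and Section~\ref{examples} gives two examples.

\section{Background on $K$--theory}\label{background}

Colimits of spaces and spectra are homotopy colimits, and $|-|$ denotes geometric realization. The letter $S$ denotes a compact metrizable space, $C(S)$ its ring of continuous complex functions, and $C(S;W)$ the continuous sections of a vector bundle $W$. Unadorned tensor products are over $\C$. We write $K$ for non-connective algebraic $K$--theory and $KH$ for homotopy $K$--theory. For regular Noetherian rings these agree and are connective.

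\subsection{Deformation $K$--theory}
For a finitely generated group $\Gamma$, let $\cR_\Gamma(S)$ be the groupoid of Hermitian vector bundles $W\to S$ with a continuous fiberwise unitary action $\rho$ of $\Gamma$. Its morphisms are the equivariant unitary isomorphisms. Bundles over a simplex are trivial, so
$$|\cR_\Gamma(\Delta^\bullet)|\simeq\coprod_n\Hom(\Gamma,U(n))_{hU(n)}.$$
Direct sum makes this an $E_\infty$ monoid, and $\K(\Gamma)$ is the connective spectrum obtained by group completion \cite{Ramras-TAS}. Group completion is a left adjoint, so it may be performed before realization. Tensor product makes $\K(\Gamma)$ an $E_\infty$ ring \cite{GGN}, and the trivial group gives $\ku$.

The spectrum $\Rdef(\Gamma)$ is associated to the abelian monoid $\coprod_n\Hom(\Gamma,U(n))/U(n)$. Lawson \cite{Lawson-prod,Lawson-Bott} proved that it is the cofiber of the Bott map $\beta\colon\Sigma^2\K(\Gamma)\to\K(\Gamma)$; that is,
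\begin{equation}\label{Lawson}
\Rdef(\Gamma)\simeq\K(\Gamma)\wedge_{\ku}H\Z.
\end{equation}

\subsection{Semi-topological $K$--theory}
For a $\C$--algebra $B$, set
$$\Kst(B)=|K(C(\Delta^\bullet)\otimes B)|.$$
For the coordinate ring of a smooth affine variety, this is the semi-topological $K$--theory of Friedlander and Walker (see \cite{FW-handbook,AH}). We will use only the definition and the following facts.

\begin{lemma}\label{Kst}
\begin{enumerate}
\item The functor $W\mapsto C(S;W)$ induces an equivalence $\ku\to\Kst(\C)$.
\item The natural map $\Kst(B)\to|KH(C(\Delta^\bullet)\otimes B)|$ is an equivalence.
\item For every $K(\C)$--module $E$, the map $E\to E\smk\ku$ is an equivalence mod $n$ for all $n$. If $E$ is connective, it is an isomorphism on $\pi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The negative $K$--groups of $C(\Delta^p)$ vanish \cite{FW-comparing,CT}, finitely generated projective $C(\Delta^p)$--modules are free, and $U(n)\simeq GL_n(\C)$. This gives (1).

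The homomorphism $B[t]\to C([0,1])\otimes B[t]$ given by $t\mapsto st$ induces a simplicial homotopy from the identity of $\Kst(B[t])$ to evaluation at $t=0$. Hence $\Kst(B)\simeq\Kst(B[t])$. Realizing over the algebraic simplices gives (2).

By Suslin's theorem \cite{Suslin}, the cofiber of $K(\C)\to\ku$ is a rational spectrum, and it remains so after smashing with $E$. The last statement holds because $K_0(\C)=\pi_0\ku$.
\end{proof}

\subsection{Assembly maps}\label{assembly}
Let $G$ be a finitely generated virtually abelian group, and let $\mu\subset\C^\times$ be a finite group, identified with a central subgroup of $G$. Let $B$ be the quotient of $\C[G]$ in which each element of $\mu$ is identified with the corresponding scalar. This is a direct factor of $\C[G]$.

By an \emph{orbit} we mean a $G$--set $G/F$ with $F$ finite and $\mu\leq F$. A \emph{finite complex} is a $G$--CW complex with finitely many cells $G/F\times D^d$, each $G/F$ an orbit. An \emph{admissible space} is an invariant open subset of a finite complex. For a functor $E$ from orbits to spectra and an admissible space $Y$, set
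$$H(Y;E)=\colim_{G/F\times\Delta^p\to Y}E(G/F),$$
the colimit being over the category of equivariant singular simplices of $Y$. This is the homology theory of Davis and L\"uck \cite{DL}, namely the coend of $E$ with the fixed point spaces $Y^F$. It is homotopy invariant and additive, and its value on $G/F$ is $E(G/F)$.

Given an open cover $\{U_t\}$ of any space, write $U_J=\bigcap_{t\in J}U_t$ for each finite non-empty set $J$ of indices. The space is then weakly equivalent to $\colim_JU_J$ \cite{DI}. Applying this to fixed point spaces, we find that for each cover of $Y$ by invariant open sets,
\begin{equation}\label{descent}
H(Y;E)\simeq\colim_JH(U_J;E).
\end{equation}

Let $R$ be a commutative $\C$--algebra and $Z$ an orbit or a point. Let $\Proj_R(Z)$ be the category of finitely generated projective $R\otimes B$--modules $P$, equipped with an $R$--linear grading $P=\bigoplus_{z\in Z}P_z$ such that $gP_z=P_{gz}$. Morphisms preserve the grading, and maps of $G$--sets act by pushing the grading forward. For $Z=G/F$, taking the component at the trivial coset identifies this with the category of finitely generated projective $R\otimes B_F$--modules, where $B_F\subset B$ is the span of $F$. The algebra $B_F$ is a finite product of matrix algebras. Define
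$$\bK(Z)=K(\Proj_\C(Z)),\qquad\bKst(Z)=|K(\Proj_{C(\Delta^\bullet)}(Z))|.$$
Forgetting the grading gives assembly maps.

\begin{theorem}\label{FJ}
Let $Y$ be a finite complex such that $Y^F$ is contractible for every finite $F\leq G$. Then the assembly maps $H(Y;\bK)\to K(B)$ and $H(Y;\bKst)\to\Kst(B)$ are equivalences.
\end{theorem}
\begin{proof}
The Farrell--Jones conjecture in algebraic $K$--theory holds for $G$ with any coefficient ring \cite{Quinn,BFL}. By Bartels--L\"uck \cite[\S8]{BL}, it follows that for every ring $R$ the assembly map for $KH$, relative to the family of finite subgroups, is an equivalence onto $KH(R[G])$. The space $Y$ is a classifying space for this family.

Since $\mu$ acts trivially on $Y$, the central idempotent defining $B$ splits off a summand of this assembly map when $R$ is a $\C$--algebra. That summand is the assembly map for $Z\mapsto KH(\Proj_R(Z))$, the categories $\Proj_R(Z)$ being the corresponding factors of the idempotent-completed Davis--L\"uck categories.

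For $R=\C$, the rings $B$ and $B_F$ are regular Noetherian, which gives the first claim. For the second, take $R=C(\Delta^p)$, realize in $p$, and apply Lemma~\ref{Kst}(2).
\end{proof}

\begin{corollary}\label{base-change}
For $Y$ as above, $K(B)\smk\ku\to\Kst(B)$ is an equivalence, and $\Kst(B)$ is a finite cell $\ku$--module with cells in dimensions $0,\ldots,\dim Y$.
\end{corollary}
\begin{proof}
By Morita invariance and Lemma~\ref{Kst}(1), the map $\bK(G/F)\smk\ku\to\bKst(G/F)$ is an equivalence between finite wedges of copies of $\ku$. Now take colimits and apply Theorem~\ref{FJ}.
\end{proof}

\section{Crystallographic groups and trigonometric polynomials}\label{crystal}

In Sections~\ref{crystal}--\ref{comparison}, $\Gamma$ is a finitely generated virtually abelian group. Choose a normal subgroup $A\cong\Z^k$ of finite index $N$. Put $Q=\Gamma/A$, write $\bar\gamma$ for the image of $\gamma$ in $Q$, and let
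$$V=A\otimes_\Z\R,\qquad A'=\tfrac1NA\subset V,\qquad\Lambda=\Hom(A,\Z)\subset V^*.$$
The class of the extension is killed by $N$, so it vanishes in $H^2(Q;A')$. Hence there is a crossed homomorphism $c\colon\Gamma\to A'$ with $c(a)=a$ for $a\in A$. The formula $\gamma x=\bar\gamma x+c(\gamma)$ defines a proper, cocompact, affine action of $\Gamma$ on $V$, preserving $A'$. Since $H^1(Q;V)=0$, a different choice of $c$ only changes the origin.

For $\xi\in V^*$, let $e_\xi(x)=e^{2\pi i\xi(x)}$. The span $\cO$ of the functions $e_m$, $m\in\Lambda$, is the coordinate ring of the algebraic torus $T=(V\otimes_\R\C)/A$. The group $Q$ acts on $\cO$ by $(\bar\gamma f)(x)=f(\gamma^{-1}x)$.

\begin{definition}
Let $X_\Gamma$ be the quotient stack $[T/Q]$, and let $B=\cO\rtimes Q$. Define $K(X_\Gamma)=K(B)$ and $\Kst(X_\Gamma)=\Kst(B)$.
\end{definition}

As $N$ is invertible, a finitely generated projective $C(S)\otimes B$--module is the same as a finitely generated projective $C(S)\otimes\cO$--module with a semilinear $Q$--action. We call these \emph{vector bundles on} $S\times X_\Gamma$. Their tensor product over $C(S)\otimes\cO$ makes $K(X_\Gamma)$ and $\Kst(X_\Gamma)$ into $E_\infty$ rings.

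Suppose $\phi\colon\Gamma_1\to\Gamma$ is a homomorphism of such groups with $\phi(A_1)\subset A$. The crossed homomorphisms $c\phi$ and $(\phi\otimes\R)c_1$ agree on $A_1$, so they differ by a coboundary. Hence there is a $\phi$--equivariant affine map $\psi\colon V_1\to V$ with linear part $\phi\otimes\R$. It induces a morphism $X_{\Gamma_1}\to X_\Gamma$, along which we can pull back vector bundles.

If $\Gamma$ is the fundamental group of a closed flat manifold $M$, then $M=V/\Gamma$. The group $Q$ acts freely on $T$, because the real part of a point of $V\otimes_\R\C$ fixed by $\gamma$ is also fixed by $\gamma$. So $X_\Gamma=\Spec\cO^Q$ is a smooth affine variety, and its complex points deformation retract to $M$. The eigenspaces of the Laplacian on $V/A$ are $Q$--invariant and are spanned by finitely many $e_m$. Therefore $\cO^Q=\cP(M)$, and by Galois descent $K(X_\Gamma)\simeq K(\cP(M))$.

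We now define the dual group. Let $\mu$ be the group of $N^{\mathrm{th}}$ roots of unity, and let
$$\tilde\Lambda=\{\zeta e_m\mid\zeta\in\mu,\ m\in\Lambda\}\subset\cO^\times,\qquad L=\{e_m\mid m\in N\Lambda\}.$$
Since $\bar\gamma e_m=e_{\bar\gamma m}(-c(\gamma))\,e_{\bar\gamma m}$ and $c(\gamma)\in A'$, both groups are $Q$--invariant. Set
$$G=\tilde\Lambda\rtimes Q.$$
Then $\mu$ is central in $G$, and the algebra attached to $(G,\mu)$ in Section~\ref{assembly} is $B=\cO\rtimes Q$. The subgroup $L$ is normal, torsion-free and of finite index. The group $G$ acts on $V^*$ by
$$(\zeta e_m,q)\cdot\xi=q\xi+m.$$
This action is proper, cocompact and affine, so an equivariant triangulation makes $V^*$ a finite complex. Finite subgroups have non-empty convex fixed sets. Thus Theorem~\ref{FJ} and Corollary~\ref{base-change} apply with $Y=V^*$.

\section{The Riemann--Hilbert map}\label{RH}

\begin{definition}
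For $(W,\rho)\in\cR_\Gamma(S)$, let $\RH(W)$ be the set of continuous functions $s(\sigma,x)\in W_\sigma$ on $S\times V$ such that
\begin{itemize}
\item $s(\sigma,x+a)=\rho(a)s(\sigma,x)$ for all $a\in A$, and
\item each $s(\sigma,-)$ is a finite sum $\sum e_\xi w_\xi$ with $w_\xi\in W_\sigma$, whose frequencies $\xi$ lie in a bounded subset of $V^*$ independent of $\sigma$.
\end{itemize}
\end{definition}

This is a $C(S)\otimes\cO$--module. The formula
\begin{equation}\label{action}
(\bar\gamma s)(x)=\rho(\gamma)s(\gamma^{-1}x)
\end{equation}
defines a semilinear action of $\Gamma$ on which $A$ acts trivially, and hence an action of $Q$.

A \emph{logarithm} of $W$ is a continuous family of linear maps $\theta_\sigma$ from $V$ to commuting self-adjoint operators on $W_\sigma$, such that $\Theta(x)=\exp(2\pi i\theta(x))$ satisfies $\Theta(a)=\rho(a)$ for $a\in A$. Logarithms exist over a compact neighborhood of any $\sigma\in S$. Indeed, for each element $a_j$ of a basis of $A$, cut the unit circle at a point outside the spectrum of $\rho_\sigma(a_j)$, and use the resulting branch of the logarithm. The joint spectra of this logarithm lie in a compact set $D\subset V^*$ whose $\Lambda$--translates are disjoint. We call such a logarithm \emph{small}.

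\begin{lemma}\label{log}
If $W$ has a logarithm, then $f\otimes w\mapsto f\Theta w$ is an isomorphism of $C(S)\otimes\cO$--modules $\cO\otimes C(S;W)\to\RH(W)$.
\end{lemma}
\begin{proof}
By compactness the frequencies of $\Theta$ are bounded, so the map is well defined. If $s\in\RH(W)$, then $\Theta^{-1}s$ is continuous and $A$--periodic, with bounded frequencies. So only finitely many of its Fourier coefficients are non-zero, and these are continuous sections of $W$. This gives the inverse.
\end{proof}

\begin{proposition}\label{RH-prop}
The module $\RH(W)$ is a vector bundle on $S\times X_\Gamma$. The functor $\RH$ commutes with direct sums, tensor products, base change in $S$, and pullback along the morphisms $X_{\Gamma_1}\to X_\Gamma$ of Section~\ref{crystal}.
\end{proposition}
\begin{proof}
Choose real functions $\lambda_1,\ldots,\lambda_r$ on $S$ with $\sum\lambda_i^2=1$, such that $W$ has a logarithm $\theta_i$ near the support of $\lambda_i$. The map $s\mapsto(\lambda_i\Theta_i^{-1}s)_i$ embeds $\RH(W)$ in $(\cO\otimes C(S;W))^r$, with retraction $(t_i)\mapsto\sum\lambda_i\Theta_it_i$. So $\RH(W)$ is finitely generated and projective.

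The comparison maps for the remaining statements are given by adding, multiplying and pulling back functions, so they are equivariant and coherent. A map of $C(S)$--modules is bijective if it is bijective after localizing at each point of $S$, that is, on germs. We may therefore assume that logarithms exist. Sums, tensor products and pullbacks of logarithms are logarithms, and Lemma~\ref{log} shows that each comparison map is bijective. (For pullback along $\psi$, use $\Theta(\psi(x))=\Theta(\phi(x))\Theta(\psi(0))$, where the last factor is invertible.)
\end{proof}

Taking $S=\Delta^p$, group completing and realizing, we obtain a map of $E_\infty$ $\ku$--algebras
$$\RH\colon\K(\Gamma)\longrightarrow\Kst(X_\Gamma),$$
compatible with the morphisms $X_{\Gamma_1}\to X_\Gamma$.

\section{Spaces of configurations}\label{config}

We keep the groups $G$, $\mu$ and $L$ from Section~\ref{crystal}. For an admissible space $Y$, write $\ol Y=Y/L$. This is a metrizable space with an action of the finite group $G/L$, and $Y\to\ol Y$ is a principal $L$--bundle.

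\begin{definition}
A \emph{configuration} in $Y$ on a finite dimensional Hilbert space $U$ consists of
\begin{itemize}
\item a unitary action of $G/L$ on $U$, in which each $\zeta\in\mu$ acts as the scalar $\zeta$, and
\item mutually orthogonal projections $P(y)$, $y\in\ol Y$, with sum $1$ and with $gP(y)g^{-1}=P(gy)$.
\end{itemize}
For a bounded continuous function $f$ on $\ol Y$, put $P(f)=\sum f(y)P(y)$. Let $\Conf_n(Y)$ be the space of configurations on $\C^n$, with the coarsest topology making the action and all the operators $P(f)$ continuous.
\end{definition}

Let $\cC_Y(S)$ be the groupoid of Hermitian bundles over $S$ with a continuous family of configurations on their fibers. Set
$$\cM(Y)=|\cC_Y(\Delta^\bullet)|\simeq\coprod_n\Conf_n(Y)_{hU(n)},$$
and let $E(Y)$ be the group completion of $\cM(Y)$ under direct sum. Pushing forward the projections makes $E$ a covariant functor.

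The norm of $P(f)$ is the maximum of $|f|$ on the finite support of $P$. Hence configurations near $P$ are supported in any prescribed neighborhood of the support of $P$. It follows that an equivariant homotopy of maps of admissible spaces induces a homotopy on $\Conf_n$, and that $\Conf_n(Y')$ is an open subspace of $\Conf_n(Y)$ when $Y'\subset Y$ is open and invariant. Also $\cC_{Y\sqcup Y'}(S)\simeq\cC_Y(S)\times\cC_{Y'}(S)$. Thus $E$ is homotopy invariant and additive.

\begin{lemma}\label{Weiss}
Let $\{U_t\}$ be a family of invariant open subsets of $Y$ such that every finite subset of $Y$ lies in some $U_t$. Then $E(Y)\simeq\colim_JE(U_J)$.
\end{lemma}
\begin{proof}
For any $n_1,\ldots,n_r$, the open sets $\prod_i\Conf_{n_i}(U_t)$ cover $\prod_i\Conf_{n_i}(Y)$, and their finite intersections are the sets $\prod_i\Conf_{n_i}(U_J)$. Taking homotopy orbits, we find that
$$\cM(Y)^r\simeq\colim_J\cM(U_J)^r\quad\text{for every }r\geq0.$$
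So the functor on finite pointed sets that defines the $E_\infty$ monoid $\cM(Y)$ is the pointwise colimit of those defining the $\cM(U_J)$. The $E_\infty$ monoids form a full subcategory of such functors, so this is a colimit of $E_\infty$ monoids. Group completion preserves it.
\end{proof}

By homotopy invariance, there is a natural assembly map
$$a_Y\colon H(Y;E)\xleftarrow{\ \simeq\ }\colim_{G/F\times\Delta^p\to Y}E(G/F\times\Delta^p)\longrightarrow E(Y),$$
which is an equivalence when $Y$ is an orbit.

\begin{proposition}\label{Segal}
The map $a_Y$ is an equivalence for every finite complex $Y$.
\end{proposition}
\begin{proof}
We use induction on the dimension $d$ of $Y$, and then on the number of $d$--cells. The case $d=0$ follows from additivity. Otherwise write $Y=Y_1\cup(G/F\times D^d)$. For $0<t<1$, let $U_t$ be the complement in $Y$ of $G/F\times\{x:|x|=t\}$. A finite set meets only finitely many of these spheres, so Lemma~\ref{Weiss} applies.

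Each $U_J$ is equivariantly homotopy equivalent to the disjoint union of $Y_1$, the orbit $G/F$, and $|J|-1$ copies of $G/F\times S^{d-1}$. By induction and additivity, $a_{U_J}$ is an equivalence. The result follows from Lemma~\ref{Weiss} and (\ref{descent}).
\end{proof}

Next we forget the positions of the points. For a finite complex $Y$ and $U\in\cC_Y(S)$, define
$$\Phi_Y(U)=C_c(Y)\otimes_{C(\ol Y)}C(S;U),$$
where $C_c(Y)$ denotes compactly supported continuous functions, $C(\ol Y)$ acts on $U$ through $P$, and $G$ acts diagonally. When $S$ is a point, this is $\bigoplus_{y\in Y}P(\bar y)U$.

\begin{lemma}\label{Phi}
\begin{enumerate}
\item $\Phi_Y(U)$ is a finitely generated projective $C(S)\otimes B$--module, and the functors $\Phi_Y$ induce maps $E(Y)\to\Kst(B)$ which are coherently compatible with all maps of finite complexes.
\item On orbits, $\Phi$ lifts to a natural equivalence $E(G/F)\to\bKst(G/F)$.
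\end{enumerate}
\end{lemma}
\begin{proof}
Since $Y\to\ol Y$ is a principal $L$--bundle over a compact base, a partition of unity exhibits $C_c(Y)$ as a summand of a finitely generated free $C(\ol Y)[L]$--module. So $\Phi_Y(U)$ is finitely generated and projective over $C(S)[L]$. It is then so over $C(S)[G]$, because $[G:L]$ is invertible, and $\mu$ acts by scalars.

The construction commutes with direct sums and with base change in $S$. A $G$--map $f\colon Y\to Y'$ is a map of principal $L$--bundles, so pullback of functions gives an isomorphism
\begin{equation}\label{pullback}
C_c(Y')\otimes_{C(\ol{Y'})}C(\ol Y)\cong C_c(Y).
\end{equation}
Hence $\Phi_{Y'}(f_*U)\cong\Phi_Y(U)$, compatibly with composition. This proves (1).

For $Y=G/F$, the grading of $C_c(Y)$ by the points of $Y$ makes $\Phi_Y(U)$ an object of $\Proj_{C(S)}(G/F)$, naturally in the orbit. Since $F\cap L$ is trivial, an object of $\cC_{G/F}(S)$ amounts to a Hermitian bundle with a unitary action of $F$ in which $\mu$ acts by scalars. The functor $\Phi$ sends it to its $C(S)\otimes B_F$--module of sections. Decomposing into isotypic components, we see that $E(G/F)\to\bKst(G/F)$ is a finite product of copies of the equivalence in Lemma~\ref{Kst}(1).
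\end{proof}

\section{The comparison theorem}\label{comparison}

\begin{proposition}\label{Fourier}
There is an equivalence $\cR_\Gamma(S)\simeq\cC_{V^*}(S)$, compatible with direct sums and with base change in $S$, which carries $\RH$ to $\Phi_{V^*}$.
\end{proposition}
\begin{proof}
For $W\in\cR_\Gamma(S)$, let $\ol W$ be the bundle with fibers
$$\ol W_\sigma=\{u\colon A'\to W_\sigma\mid u(x+a)=\rho(a)u(x)\text{ for }a\in A\}$$
and norm $\|u\|^2=\sum_{x\in A'/A}\|u(x)\|^2$. The group $\tilde\Lambda$ acts by multiplication and $Q$ acts by (\ref{action}). This gives a unitary action of $G$, in which $L$ acts trivially.

The translations $(t_bu)(x)=u(x+b)$ form a unitary representation of $A'$, whose character group is $V^*/L$. Let $P$ be its spectral measure. The range of $P(\bar\xi)$ consists of the functions $e_\xi w|_{A'}$, where $\rho(a)w=e_\xi(a)w$ for all $a\in A$. Hence $gP(\bar\xi)g^{-1}=P(g\bar\xi)$. By the Stone--Weierstrass theorem, a family of spectral measures on $V^*/L$ is continuous exactly when the associated family of representations of $A'$ is. So $\ol W\in\cC_{V^*}(S)$.

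Conversely, let $U\in\cC_{V^*}(S)$, and put $t_b=P(\xi\mapsto e_\xi(b))$ for $b\in A'$. Equivariance of $P$ says that
$$qt_bq^{-1}=t_{qb}\qquad\text{and}\qquad e_mt_be_m^{-1}=e_m(-b)\,t_b.$$
The characters of $\tilde\Lambda/L$ that restrict to the inclusion on $\mu$ are the evaluations at the points of $A'/A$. So $U=\bigoplus_{x\in A'/A}U_x$, with $t_bU_x=U_{x-b}$ and $\bar\gamma U_x=U_{\gamma x}$. Thus $U$ is the same thing as an $(A'\rtimes Q)$--equivariant Hermitian bundle on $S\times A'/A$. The action on $A'/A$ is transitive, and the stabilizer of $0$ is the image of the injective homomorphism $\Gamma\to A'\rtimes Q$, $\gamma\mapsto(c(\gamma),\bar\gamma)$. Therefore $U\mapsto U_0$ is an equivalence $\cC_{V^*}(S)\to\cR_\Gamma(S)$. Since $(t_{c(\gamma)}\bar\gamma u)(0)=\rho(\gamma)u(0)$, it is inverse to $W\mapsto\ol W$.

It remains to compare the two modules. Define $\Phi_{V^*}(\ol W)\to\RH(W)$ by sending $f\otimes u$ to
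$$s(x)=\sum_{\xi\in V^*}f(\xi)\,e_\xi(x)\,(P(\bar\xi)u)(0).$$
This function is continuous on $S\times V$. Indeed $s(x)=(P(f_x)u)(0)$, where $f_x\in C(V^*/L)$ is obtained by summing $\xi\mapsto f(\xi)e_\xi(x)$ over $L$--orbits. Its frequencies lie in the support of $f$. Over a point of $S$, the map sends the element $e_\xi w|_{A'}$ of the summand indexed by $\xi$ to the function $e_\xi w$. So it is $G$--equivariant.

Bijectivity can be checked on germs, so we may assume that $W$ has a small logarithm with joint spectra in $D$. Then $P$ is supported in the image of $D+\Lambda$, and as in (\ref{pullback}) we may compute $\Phi_{V^*}(\ol W)$ on this closed subset. The sets $D+m$ are disjoint, and each maps homeomorphically onto an open and closed subset of $(D+\Lambda)/L$. Hence $\Phi_{V^*}(\ol W)$ is the direct sum, over $m\in\Lambda$, of the sections of the spectral subbundles of $\ol W$ belonging to $D+m$. The $m^{\mathrm{th}}$ summand consists of the functions $e_m\Theta w|_{A'}$ with $w\in C(S;W)$, and our map sends such a function to $e_m\Theta w$. By Lemma~\ref{log}, the map is bijective.
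\end{proof}

\begin{theorem}\label{va}
If $\Gamma$ is finitely generated and virtually abelian, then both maps
$$\K(\Gamma)\xrightarrow{\ \RH\ }\Kst(X_\Gamma)\longleftarrow K(X_\Gamma)\smk\ku$$
are equivalences of $E_\infty$ rings. Moreover, $\K(\Gamma)$ is a finite cell $\ku$--module with cells in dimensions $0,\ldots,k$.
\end{theorem}
\begin{proof}
By Proposition~\ref{Fourier}, $\RH$ is the second map in
$$H(V^*;E)\xrightarrow{\ a\ }E(V^*)\xrightarrow{\ \Phi\ }\Kst(B).$$
The first map is an equivalence by Proposition~\ref{Segal}. By Lemma~\ref{Phi}(1), the composite is induced by the maps $\Phi_{G/F}$ on orbits. By Lemma~\ref{Phi}(2), it is therefore the assembly map $H(V^*;\bKst)\to\Kst(B)$, which is an equivalence by Theorem~\ref{FJ}. Hence $\RH$ is an equivalence. The remaining statements are Corollary~\ref{base-change}.
\end{proof}

Together with Lemma~\ref{Kst}(3), this proves all of Theorem~\ref{main-flat} except the statement about $\alpha$, which is Lemma~\ref{alpha} below.

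\section{Amenable groups}\label{amenable}

Let $\Gamma$ be finitely generated. Let $N_j$ be the intersection of all subgroups of index at most $j$, and put $\Gamma_j=\Gamma/[N_j,N_j]$. Each $N_j$ is normal of finite index, so the $\Gamma_j$ form a tower of finitely generated virtually abelian groups. Choose finite index, normal, free abelian subgroups $A_j\leq\Gamma_j$ with $A_{j+1}$ mapping into $A_j$, and choose equivariant affine maps as in Section~\ref{crystal}. We obtain a tower
$$X_\Gamma=(\cdots\to X_{\Gamma_3}\to X_{\Gamma_2}\to X_{\Gamma_1}).$$
Define $K(X_\Gamma)=\colim_jK(X_{\Gamma_j})$, and similarly for $\Kst$.

The next lemma is a well-known consequence of theorems of Tits and Jordan.

\begin{lemma}\label{Jordan}
For each $n$ there is an integer $J$ with the following property. If $\Gamma$ is finitely generated and has no non-abelian free subgroup, then $\Hom(\Gamma_j,U(n))=\Hom(\Gamma,U(n))$ for all $j\geq J$.
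\end{lemma}
\begin{proof}
By Jordan's theorem, there is a $J$ such that every finite subgroup of $U(n)$ has an abelian subgroup of index at most $J$. Let $H$ be the closure of the image of $\rho\colon\Gamma\to U(n)$. It suffices to find an abelian subgroup of index at most $J$ in $H$, since its preimage then contains $N_J$.

By the Tits alternative \cite{Tits}, $H$ is virtually solvable, so its identity component $H^0$ is a torus. Write $H^0[r]$ for its $r$--torsion. The class of $H$ in $H^2(\pi_0H;H^0)$ is torsion, so it comes from a class with coefficients in some $H^0[r]$. Thus some finite subgroup $F$ meets every component of $H$.

For $r\geq J$, let $C_r$ be an abelian subgroup of index at most $J$ in the finite group $F\cdot H^0[r!]$. Then $C_r$ contains $H^0[r!/J!]$, so $C_rH^0$ centralizes this subgroup. For infinitely many $r$, the group $C_rH^0$ is one and the same subgroup $C$, of index at most $J$ in $H$. Then $C$ centralizes a dense subgroup of $H^0$, and hence all of $H^0$. So $C=C_rH^0$ is abelian.
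\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
By Lemma~\ref{Jordan}, $|\cR_\Gamma(\Delta^\bullet)|\simeq\colim_j|\cR_{\Gamma_j}(\Delta^\bullet)|$, so $\K(\Gamma)\simeq\colim_j\K(\Gamma_j)$. The equivalences of Theorem~\ref{va} commute with the maps in the tower, by Proposition~\ref{RH-prop}. Pass to the colimit, and apply Lemma~\ref{Kst}(3) for the last statement. \hfill$\Box$

\begin{remark}\label{free}
For any finitely generated $\Gamma$, the same argument gives a map $K(X_\Gamma)\smk\ku\simeq\colim_j\K(\Gamma_j)\to\K(\Gamma)$. It is not an equivalence for the free group $F_2$. For free abelian $A$ we have $\pi_*\Rdef(A)=H_*(\Hom(A,S^1))$ \cite{Lawson-Bott}. The maps $A_j\to\Gamma_j\to\Z^2$ have images of finite index, so the generator of $\pi_2\Rdef(\Z^2)$ is non-zero in every $\pi_2\Rdef(\Gamma_j)$. On the other hand $\pi_2\Rdef(F_2)=0$ \cite{Lawson-Bott}.
\end{remark}

\section{Periodicity and the Quillen--Lichtenbaum conjecture}\label{QL}

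Let $\Gamma=\pi_1M$ for a closed flat $k$--manifold $M$. A family $W\in\cR_\Gamma(S)$ determines the vector bundle $(W\times V)/\Gamma$ over $S\times M$. This construction induces the topological Atiyah--Segal map $\alpha\colon\K(\Gamma)\to\KU^M$ \cite{Ramras-TAS}.

\begin{lemma}\label{alpha}
The composite of $K(\cP(M))\to\K(\Gamma)$ with $\alpha$ is induced by the inclusion $\cP(M)\subset C(M)$.
\end{lemma}
\begin{proof}
The inclusions $C(\Delta^p)\otimes\cP(M)\subset C(\Delta^p\times M)$ induce a map $\Kst(X_\Gamma)\to\KU^M$ extending the usual map on $K(\cP(M))$. Elements of $\RH(W)^Q$ are sections of $(W\times V)/\Gamma$. By Lemma~\ref{log}, this identifies the bundle on $S\times M$ associated to $\RH(W)$ with $(W\times V)/\Gamma$, compatibly with sums and base change. So the composite of $\RH$ with this map is $\alpha$.
\end{proof}

For a smooth complex variety $X$ of dimension $k$, the Quillen--Lichtenbaum conjecture states that $K_i(X;\Z/n)\to K^{-i}(X(\C);\Z/n)$ is bijective for $i>k-2$ and injective for $i=k-2$. It follows from the norm residue theorem of Rost and Voevodsky \cite{Voevodsky}; see \cite{FW-handbook}.

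\begin{corollary}\label{QL-cor}
The map $\alpha\colon\K_i(\Gamma)\to K^{-i}(M)$ is bijective for $i>k-2$ and injective for $i=k-2$.
\end{corollary}
\begin{proof}
Let $C$ be the cofiber of $\alpha$. By Theorem~\ref{main-flat} and the statement just quoted, $\pi_i(C;\Z/\ell)=0$ for $i>k-2$ and every prime $\ell$. So $\pi_iC$ is divisible in this range. It is finitely generated by Theorem~\ref{va}, and hence zero.
\end{proof}

In particular, for flat manifolds the periodicity theorem of \cite{Ramras-cryst} is an instance of the Quillen--Lichtenbaum conjecture itself. The range in Corollary~\ref{QL-cor} is that of \cite[Conjecture 1.2]{Ramras-cryst} when $M$ is orientable. We make no claim about the larger range conjectured there for non-orientable $M$.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{main}, and suppose that every finite index subgroup has first Betti number at most $b$. Then $\beta\colon\K_i(\Gamma)\to\K_{i+2}(\Gamma)$ is bijective for $i>b-2$.
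\end{corollary}
\begin{proof}
Each $A_j$ has rank at most $b$. By Theorem~\ref{va}, the cofiber of $\beta$ on $\K(\Gamma_j)$ is a cell $H\Z$--module with cells of dimension at most $b$, so it has no homotopy above degree $b$. Now pass to the colimit.
\end{proof}

\section{The stable moduli space}\label{moduli}

We continue with $\Gamma=\pi_1M$ and $X=X_\Gamma=T/Q$, of dimension $k$. By (\ref{Lawson}) and Theorem~\ref{va},
\begin{equation}\label{Rdef}
\Rdef(\Gamma)\simeq K(X)\smk H\Z.
\end{equation}
Write $\HH(U;-)$ for the Zariski hypercohomology spectrum, and $\cH^q(\Z/\ell)$ for the mod $\ell$ version of $\cH^q$. We use three facts about smooth complex varieties $U$.

\begin{enumerate}
\item[(M1)] The spectrum $K(U)$ has a natural multiplicative filtration $F^jK(U)$, $j\geq0$, with $\gr^jK(U)\simeq\Sigma^{2j}\HH(U;\Z(j))$. The spectrum $F^jK(U)$ is $(j-\dim U)$--connective, and the motivic complex $\Z(j)$ has no cohomology sheaves above degree $j$ \cite{FS,Levine,GRSO}.
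\item[(M2)] For each prime $\ell$, the multiplicative cycle class map identifies $\Z/\ell(j)$ with the truncation $\tau^{\leq j}R\epsilon_*\Z/\ell$, where $\epsilon$ is the map from the analytic to the Zariski site. This is the norm residue theorem in its Beilinson--Lichtenbaum form \cite{Voevodsky}.
\item[(M3)] The groups $H^p(U;\cH^q)$ are computed by the Gersten complex. They vanish unless $0\leq p\leq q\leq\dim U$, and $H^q(U;\cH^q)$ is the group of codimension $q$ cycles modulo algebraic equivalence. They are $\mathbb{A}^1$--invariant, and they have localization sequences and transfers for finite maps \cite{BO,Rost}.
\end{enumerate}

\noindent{\bf Proof of Theorem~\ref{main-ss}.}
Filter $H\Z$ by setting $F^1H\Z=0$, so that $K(\C)\to H\Z$ is a map of filtered rings. Forming the smash product (\ref{Rdef}) in filtered spectra gives a filtration of $\Rdef(\Gamma)$. By (M1), its $j^{\mathrm{th}}$ stage is $(j-k)$--connective. Its $j^{\mathrm{th}}$ graded piece is $D^j(X)$, where
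$$D^*(U)=\gr^*K(U)\wedge_{\gr^*K(\C)}H\Z.$$
We will prove that
\begin{equation}\label{graded}
D^j(X)\simeq\Sigma^j\HH(X;\cH^j).
\end{equation}
Given this, the graded pieces vanish for $j>k$, so by connectivity the filtration is finite. Since $\pi_{j-p}D^j(X)=H^p(X;\cH^j)$, its spectral sequence is the one we want.

\emph{Step 1: a comparison map.} Smashing is exact, so $D^j$ has the Zariski Mayer--Vietoris property and is the hypercohomology of its associated sheaf. For a local ring $R$ of a smooth variety, $\gr^jK(R)$ is $j$--connective, with $\pi_j=H^j(R;\Z(j))$. This includes $R=\C$. So $D^j(R)$ is $j$--connective, and
$$\bigoplus_j\pi_jD^j(R)=\Big(\bigoplus_jH^j(R;\Z(j))\Big)\otimes_{\bigoplus_jH^j(\C;\Z(j))}\Z.$$
The cycle class map to singular cohomology is multiplicative, and it kills $H^j(\C;\Z(j))$ for $j>0$. It therefore induces a map of sheaves $\pi_jD^j\to\cH^j$. Composing with Postnikov truncation, we get a natural map
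$$\kappa\colon D^j(U)\longrightarrow\Sigma^j\HH(U;\cH^j).$$

\emph{Step 2: $\kappa$ is an equivalence mod $\ell$.} By (M2) for a point, the $\ell$--completion of $\gr^*K(\C)$ has homotopy ring $\Z_\ell[\tau]$, with $\tau$ of weight $1$ and degree $2$. The cofiber of $\tau$ on this ring is $H\Z_\ell$. Hence $D^j/\ell$ is the cofiber of
$$\tau\colon\Sigma^2\gr^{j-1}K/\ell\longrightarrow\gr^jK/\ell.$$
By (M2), this is the $2j$--fold suspension of the inclusion $\tau^{\leq j-1}R\epsilon_*\Z/\ell\to\tau^{\leq j}R\epsilon_*\Z/\ell$. So $D^j/\ell$ has a single homotopy sheaf, in degree $j$, and the cycle class identifies it with $\cH^j(\Z/\ell)$.

In particular, $\cH^j\to\cH^j(\Z/\ell)$ is surjective for every $j$. The Bockstein sequence now shows that each $\cH^j$ is torsion-free, with $\cH^j/\ell=\cH^j(\Z/\ell)$; this observation is taken from \cite{CTV}. Thus $\kappa$ is an equivalence mod $\ell$ on stalks, and therefore on $X$.

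\emph{Step 3: $\kappa$ is a rational equivalence on $X$.} First consider the torus $T$, with coordinates $z_1,\ldots,z_k$. Its motivic cohomology is free over that of $\C$, on the products $z_I$ of distinct classes $z_i\in H^1(T;\Z(1))$. So $D^j(T)$ is a wedge of copies of $\Sigma^jH\Z$, one for each $z_I$ with $|I|=j$. By localization and $\mathbb{A}^1$--invariance in (M3), $H^p(T;\cH^j)=0$ for $p>0$, and $H^0(T;\cH^j)$ is free on the classes of the same $z_I$. Hence $\kappa$ is an equivalence on $T$.

The map $T\to X$ is a Galois cover with group $Q$. By transfer, the rational motivic cohomology of $X$ and the rationalized groups $H^p(X;\cH^j)$ are the $Q$--invariants of the corresponding groups for $T$. Taking $Q$--invariants of rational spectra commutes with the smash product defining $D^j$. So $\kappa$ is a rational equivalence on $X$.

Steps 2 and 3 prove (\ref{graded}). \hfill$\Box$

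\begin{corollary}
\begin{enumerate}
\item The group $E_2^{p,q}$ is torsion-free for $p=0$ and is annihilated by $|Q|$ for $p>0$. Hence $\pi_i\Rdef(\Gamma)$ and $H^i(\Gamma;\Z)$ are isomorphic after inverting $|Q|$.
\item The group $\pi_k\Rdef(\Gamma)$ is the unramified cohomology group $H^0(X;\cH^k)$.
\item The group $\K_0(\Gamma)=\pi_0\Rdef(\Gamma)$ has a finite filtration whose $q^{\mathrm{th}}$ graded piece is a quotient of the group of codimension $q$ cycles on $X$ modulo algebraic equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
The sheaves $\cH^q$ are torsion-free by Step 2. For $p>0$, multiplication by $|Q|$ factors through $H^p(T;\cH^q)=0$. After inverting $|Q|$, both our spectral sequence and that of Bloch--Ogus are therefore concentrated on the line $p=0$. This proves (1). The differentials have the form $E_r^{p,q}\to E_r^{p+r,q+r-1}$, so (2) and (3) follow from (M3).
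\end{proof}

\section{Examples}\label{examples}

Our first example carries information from representations to algebraic geometry. Let $\Gamma=\Z^r\rtimes\Z$, where the generator of $\Z$ acts by inversion. Then $X_\Gamma$ is the quotient of $(\C^\times)^{r+1}$ by the involution $(z_1,\ldots,z_r,w)\mapsto(z_1^{-1},\ldots,z_r^{-1},-w)$. In the coordinates $t=w^2$, $x_i=(z_i+z_i^{-1})/2$ and $y_i=(z_i-z_i^{-1})/2w$, it is the variety
$$X=\{(t,x_1,y_1,\ldots,x_r,y_r)\mid t\neq0,\ x_i^2-ty_i^2=1\text{ for all }i\}.$$
Let $\chi_i$ be the character taking the value $-1$ on the $i^{\mathrm{th}}$ generator of $\Z^r$ and $1$ on the other generators of $\Gamma$. Ramras \cite[\S11]{Ramras-cryst} showed that $\K_0(\Gamma)$ is generated by the $2^r$ products of the $\chi_i$, subject only to the relations $2\chi=2\chi'$. Putting $h_i=\chi_i-1$, Theorem~\ref{main-flat} gives
$$K_0(X)\cong\Z[h_1,\ldots,h_r]/(2h_i,\,h_i^2).$$

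The flat manifold $M$ fibers over the circle, and each $h_i$ is topologically trivial on the fiber. So it comes from the quotient of $M$ by a fiber, which is a suspension. All products $h_ih_j$ therefore vanish in $K^0(M)$. Thus the $2^r-r-1$ square-free monomials of degree at least two are independent classes of order two in $K_0(X)$ that topological $K$--theory does not see.

Our second example goes in the other direction. Let $\Gamma$ be the integral Heisenberg group, with generators $a,b$ and central commutator $z$. The tower $\{\Gamma_j\}$ is cofinal among the quotients $\Gamma/\langle z^m\rangle$. In such a quotient we may take $A=\langle a^m,b^m\rangle$, and $Q$ is the finite Heisenberg group of order $m^3$. The center of $Q$ acts trivially on $T$, and $Q$ modulo its center acts by translations. So the stack is a $\Z/m$--gerbe over $(\C^\times)^2$.

Decomposing by the character of $z$, the algebra $B$ is a product of Azumaya algebras over $(\C^\times)^2$, one for each $m^{\mathrm{th}}$ root of unity. Each is Morita equivalent to a quantum torus $\C\langle u^{\pm1},v^{\pm1}\rangle/(uv-\zeta vu)$, with $\zeta$ a root of unity. By the twisted fundamental theorem of $K$--theory, the $K$--theory of a quantum torus is a $K(\C)$--module with cells in dimensions $0,1,1,2$. The only non-trivial attaching map is $\zeta^{\pm1}\in K_1(\C)$, which vanishes in $\ku$. The maps in the tower are inclusions of factors, so Theorem~\ref{main} gives
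$$\K(\Gamma)\simeq\bigvee_{\text{roots of unity}}\ku\wedge(S^1\times S^1)_+,$$
in agreement with Lawson's computation \cite[\S4.2]{Lawson-Bott}. The Atiyah--Segal map fails to be an isomorphism for this group, but the comparison with algebraic $K$--theory holds in every degree.

\end{document}
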